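# Every closed contact three-manifold is completely integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A completely integrable contact system in dimension three consists of two commuting contact Hamiltonians. When one of them has no zeros, the dynamics is conservative, and non-degeneracy of the singularities forces the manifold to be a graph manifold. In this paper it is proven that no obstruction remains once dissipation is allowed: every closed co-oriented contact three-manifold carries a real-analytic completely integrable contact system whose singularities are all non-degenerate and hyperbolic. The proof develops a version of contact surgery which preserves integrability.

**Keywords:** contact Hamiltonian system, complete integrability, non-degenerate singularity, dissipation, contact surgery

**MSC2020 codes:** 37J35, 37J55, 53D10, 57K33, 70H06

## 1. Introduction

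Integrability of a conservative system restricts the topology of its phase space. Fomenko and Zieschang [11] showed that a closed three-dimensional energy level with a Morse–Bott first integral is a graph manifold, that is, it can be cut along tori into circle bundles. In particular, it is never hyperbolic. For Reeb flows there are further restrictions on the contact structure [13, 14].

Contact Hamiltonian systems are in general dissipative. A notion of complete integrability which covers them, together with a Liouville–Arnol'd theorem, was given by Colombo, de León, Lainz and López-Gordón [4, 22]. That theorem describes the regular part of a system, and the study of critical points is proposed in [22] as further work. The first global question is which contact manifolds admit an integrable system with non-degenerate critical points. The present paper answers it in dimension three.

**Theorem 1.1.** *Every closed co-oriented contact three-manifold $(M,\xi)$ carries a completely integrable contact system whose singular points are all non-degenerate and hyperbolic. Moreover, $M$ has a real-analytic structure in which $\xi$ and the Hamiltonian vector fields of the system are analytic.*

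Since every closed orientable three-manifold has a contact structure [12], one obtains the following.

**Corollary 1.2.** *Every closed orientable three-manifold, in particular every hyperbolic one, carries such a system. The symplectization of every closed co-oriented contact three-manifold carries a Liouville integrable system with complete flows and non-degenerate singularities.*

The proof consists of three steps.

i) Contact $(\pm1)$-surgeries along conormal lifts of plane Jordan curves can be performed on integrable systems. They only produce contact structures with zero Euler class.

ii) Legendrian surgery along a double stabilization of such a knot can also be performed. This rests on two explicit Liouville discs with Morse functions, the end of one being a triple cover of the end of the other.

iii) Every closed contact three-manifold is obtained from the standard sphere by these operations.

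**Structure of the paper.** Section 2 fixes the definitions, and Section 3 deals with actions of $\mathbb R^2$ on surfaces. The three steps are carried out in Sections 4, 5 and 6, and Theorem 1.1 is proven in Section 7. Section 8 compares the result with earlier work, and Section 9 lists some open problems.

## 2. Preliminaries

Contact manifolds are three-dimensional and co-oriented, and contactomorphisms preserve the co-orientation. Throughout, $V=\mathbb R^2$.

### 2.1. Integrable contact systems

Let $\xi=\ker\eta$, and let $v\mapsto X_v$ be a linear map from $V$ to commuting contact vector fields. The Hamiltonians $f_v=\eta(X_v)$ are then in involution for the Jacobi bracket. On the symplectization $(M\times\mathbb R_+,\ r\eta)$, the functions $f_v^\Sigma=rf_v$ Poisson commute and define a map $F^\Sigma$ with values in $V^*$. The signs differ from those of [22], which has no effect on what follows.

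**Definition 2.1.** The map $v\mapsto X_v$ is a *hyperbolic integrable system*, or simply a *system*, if each point of the symplectization satisfies one of the following conditions:

i) $\mathrm dF^\Sigma$ has rank two;

ii) $\mathrm dF^\Sigma$ has rank one and, for $a\neq0$ with $\mathrm df_a^\Sigma=0$ at that point, the linearized Hamiltonian vector field of $f_a^\Sigma$ has two non-zero real eigenvalues.

Condition ii) is the usual definition of a non-degenerate hyperbolic singularity [2]. These points form a surface invariant under scaling, which projects to a link in $M$. Outside this link, the differential of the pair of Hamiltonians has rank at least one. Hence a system is completely integrable in the sense of [4, 22]. An *isomorphism* of systems is a contactomorphism which intertwines the vector fields $X_v$.

Let $(W,\theta)$ be an exact symplectic four-manifold, with Liouville vector field $\Delta$ given by $\iota_\Delta\mathrm d\theta=\theta$. Suppose that $W$ has commuting functions $P_v$ with $\Delta P_v=P_v$, which satisfy i) or ii) wherever $\Delta\ne0$. Then every hypersurface transverse to $\Delta$ inherits a system, and the projection between two such hypersurfaces along $\Delta$ is an isomorphism. All the systems below arise locally in this way.

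### 2.2. Contact surgery

The notation $\mathrm{tb}$, $\mathrm{rot}$, $S_\pm$ for the Thurston–Bennequin invariant, the rotation number and the stabilizations follows [12]. Contact $(-1)$-surgery is also called Legendrian surgery. The core of the new solid torus of a surgery is the *dual knot*. The following facts will be used.

**(F1)** A contact $(\pm1)$-surgery along $K$ is undone by the opposite surgery along the dual knot. Under this cancellation, a parallel push-off of the dual knot becomes Legendrian isotopic to $K$ [5, 12].

**(F2)** Let a Legendrian graph have a once-punctured torus as its ribbon. Let $J,J',K$ be Legendrian realizations of three curves of the ribbon which intersect pairwise once. Perform opposite contact $(\pm1)$-surgeries along push-offs of $J$ to the two sides of the ribbon. For a suitable order of the signs, the result is contactomorphic to the original manifold, by a map which is the identity away from the graph and takes $J'$ to $K$. Indeed, the two surgeries apply a Dehn twist along $J$ to the layer between them. This is a contact handle slide [6].

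**(F3)** Overtwisted contact structures on $\mathbb S^3$ are classified by the integer $k=d_3+\frac12$, which is additive under connected sums [8]. They will be denoted by $\mathbb S^3_k$. Contact $(+1)$-surgery along two parallel copies of the standard unknot gives $\mathbb S^3_1$ [7].

**(F4)** Legendrian unknots in the standard $\mathbb S^3$ are classified by $\mathrm{tb}$ and $\mathrm{rot}$ [9]. Connected sum with the unknot having $\mathrm{tb}=-3$ and $\mathrm{rot}=\pm2$ is the double stabilization $S_\pm^2$ [10].

## 3. Hyperbolic actions on surfaces

This section concerns the totally hyperbolic actions of Zung and Minh [27], in dimension two.

**Definition 3.1.** A *hyperbolic action* on a surface is a linear map $v\mapsto Y_v$ from $V$ to commuting vector fields such that, near each point, there are coordinates and a basis of $V$ in which the two generators are
$$(\partial_x,\partial_y),\qquad(\partial_x,y\partial_y)\qquad\text{or}\qquad(x\partial_x,y\partial_y).$$
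A common zero of the $Y_v$ is a *vertex*. If $Y_a$ vanishes along a curve with normal eigenvalue $1$, then $a$ is the *label* of the curve. An embedded two-sided closed curve with a label is a *wall*.

A vector field which vanishes along a submanifold, with the identity as its normal linear part, is the Euler vector field of a unique germ of tubular neighbourhood [3]. The vector fields commuting with it are linear in that neighbourhood.

Let $\delta$ be an embedded closed curve transverse to $Y_c$, and complete $c$ to a basis $(c,w)$. The flow of $Y_c$ gives coordinates $(s,t)$ near $\delta$ in which
$$Y_c=\partial_t,\qquad Y_w=\varphi(s)\partial_s+\psi(s)\partial_t. \tag{1}$$
The zeros of $\varphi$ are simple, by the normal forms. The cylinder $\mathbb S^1\times\mathbb R$ with the action (1) is called the *collar* of $\delta$. Similarly, near a wall with label $a$ there are coordinates in which
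$$Y_a=y\partial_y,\qquad Y_w=\varphi(s)\partial_s+\psi(s)\,y\partial_y. \tag{2}$$
Setting $t=\log|y|$ on either side gives the same collar, the *collar of the wall*.

A vector $u$ is *transversal* for a collar if $Y_u$ has a *cross-section*, namely, a transverse closed curve meeting each orbit once. A collar *bounds a disc* if it is the collar of the boundary of a compact disc with a hyperbolic action. The basic example is the *round collar* $\mathbb R^2\setminus\{0\}$, with generators $x\partial_x$ and $y\partial_y$. In polar coordinates it has $\varphi=-\sin2s$ and $\psi=\cos2s$.

**Lemma 3.2 (Pleats).** *On an annulus where the action is given by (1), let $g(t)$ be a function with simple zeros which equals $1$ near the boundary. Replacing $\partial_t$ by $g(t)\partial_t$ gives a hyperbolic action, namely*
$$Y'_v=Y_v-(1-g)\,\mathrm dt(Y_v)\,Y_c. \tag{3}$$
*Each zero $t_0$ of $g$ gives a wall with label $c/g'(t_0)$ and collar (1). The old walls remain walls.*

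*Proof.* The new vector fields clearly commute. Where $g\neq0$, a change of the coordinate $t$ restores (1). Near $t_0$, linearizing $g\partial_t$ gives the form (2) with $a=c/g'(t_0)$. At a point of this circle with $\varphi\neq0$, the flow of $Y'_w$ gives the second normal form. If $\varphi(s_0)=0$, put $b=(w-\psi(s_0)c)/\varphi'(s_0)$. Then $Y'_{a+b}$ has the identity as its linear part, and linearizing it gives the third normal form. Finally, an old wall crosses the annulus along lines $s=s_0$, which keep their labels. ∎

**Lemma 3.3.** *Let $\delta_1,\dots,\delta_m$ be Jordan curves in $\mathbb R^2$ in general position. After an isotopy of the plane, they are walls of a hyperbolic action for which $Y_{(1,1)}$ points outwards along all large circles.*

*Proof.* Rotate a small disc around each crossing, and approximate the remaining arcs by staircases. One may thus assume that:

i) the curves consist of horizontal and vertical segments, with rounded corners;

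ii) no two segments lie on the same line;

iii) at each crossing of $\delta_i$ with $\delta_j$, $i<j$, the curve $\delta_i$ is horizontal and $\delta_j$ is vertical.

Choose functions $\varphi_1(x)$ and $\varphi_2(y)$ with simple zeros, equal to $x$ and $y$ near infinity. By ii), their signs can be chosen so that $\varphi_1\partial_x$ points out of each $\delta_i$ along its vertical segments, and $\varphi_2\partial_y$ does so along its horizontal segments. Put $Y_v=v_1\varphi_1\partial_x+v_2\varphi_2\partial_y$ and $c_i=(i,1)$. Then $\delta_i$ is transverse to $Y_{c_i}$.

Insert thin pleats along $\delta_1,\dots,\delta_m$ in this order, using the vectors $c_i$ and functions $g$ which have zeros and satisfy $-1/m<g\le1$. It must be checked that $\delta_j$ is still transverse to $Y_{c_j}$ when its turn comes. Near a crossing with $\delta_i$, $i<j$, the function $t$ of the $i$-th pleat depends only on $y$, so $\mathrm dt(Y_{c_j})=1$. By (3), the horizontal component of the modified field is $(j-i+ig)\varphi_1$, and $j-i+ig>0$. Hence transversality is preserved. The $i$-th pleat contains a wall parallel and close to $\delta_i$, and a small isotopy completes the proof. ∎

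## 4. Integrable contact surgery

In this section, Weinstein's handles [26] are replaced by cotangent bundles of surfaces with hyperbolic actions.

### 4.1. Handles

Let $A$ be a compact oriented surface with $\partial A=\partial_-A\sqcup\partial_+A$. A vector field $X$ on $A$ is called *slow* if it points inwards along $\partial_-A$, outwards along $\partial_+A$, and satisfies $\mathscr L_X\mathsf g<2\mathsf g$ for some metric $\mathsf g$. Let $\theta_A$ be the canonical one-form of $T^*A$, and put
$$P_X(p)=\langle p,X\rangle,\qquad\theta_X=\theta_A-\mathrm dP_X.$$
The Liouville vector field $\Delta_X$ of $\theta_X$ is the sum of the fibrewise Euler field and the cotangent lift of $X$. Therefore
$$\Delta_X|p|^2=(2\mathsf g-\mathscr L_X\mathsf g)(p^\sharp,p^\sharp)>0\qquad\text{for }p\ne0.$$
Thus $\Delta_X$ enters the *handle* $H=\{|p|\le\epsilon\}$ through the face $H_-$ lying over $\partial_-A$, and leaves it through the rest $H_+$ of the boundary.

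The face $H_-$ is a neighbourhood of the Legendrian link $\partial_-A$. Identify it with a neighbourhood of a Legendrian link $K\subset M$, attach $H$ to the symplectization, and round the corners. This gives a contact manifold $M'=(M\setminus H_-)\cup H_+$. The modification takes place arbitrarily close to $K$. If $X$ is tangent to a closed curve $\gamma$, then the conormal bundle of $\gamma$ meets $H_+$ in two Legendrian knots, the *conormals* of $\gamma$.

**Lemma 4.1.** *The manifold $M'$ does not depend on $X$, and it is described as follows.*

i) *If $A$ is a disc, $\partial_-A=\emptyset$ and $M=\emptyset$, then $M'$ is the standard $\mathbb S^3$.*

ii) *If $A$ is an annulus and $\partial_-A$ is one circle, then $M'\cong M$. The conormals of a core circle tangent to $X$ are Legendrian isotopic to $K$.*

iii) *If $A$ is a disc and $\partial_-A=\partial A$, then $M'$ is the Legendrian surgery along $K$. The outward conormals of nested circles tangent to $X$ are isotopic to parallel push-offs of the dual knot.*

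iv) *If $A$ is an annulus, $\partial_-A=\partial A$, and the two knots lie in different components of $M$, then $M'$ is the Legendrian surgery along their connected sum.*

*These identifications are the identity outside a small neighbourhood of $K$.*

*Proof.* Two slow fields are joined by a path of slow fields: multiply both by a small constant, and then interpolate linearly. By the Legendrian neighbourhood theorem with parameters and Gray stability, $M'$ does not change along the path. If both fields are tangent to $\gamma$, so is the whole path, and the conormals of $\gamma$ move by a Legendrian isotopy. Hence a convenient $X$ may be chosen in each case.

For i), take half the radial field.

For ii), take first $X=\partial_t$ on $\mathbb S^1\times[0,1]$. The Liouville flow then identifies $M'$ with $M$. Next take $X=g(t)\partial_t$, vanishing on the core circle. Let $(\sigma,\tau)$ be the momenta conjugate to $(s,t)$. The construction is invariant under rotations in $s$, and the orbits in $\{\sigma=0\}$ are Legendrian. They join each conormal to a push-off of $K$ outside the handle.

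For iii), a field with a single sink gives Weinstein's 2-handle, and the dual knot is the fibre over the sink. For the second claim, take $X$ vanishing on a disc which contains the circles. Over that disc, $H_+$ is the usual unit cotangent bundle. The circles can be isotoped to small concentric ones, whose conormals are Reeb push-offs of the fibre over their centre. Then deform $X$, through fields vanishing at the centre, to one with a single sink.

For iv), take a field with one sink and one saddle, whose stable manifold joins the two boundary circles. The saddle gives a Weinstein 1-handle, and the sink a 2-handle attached along the connected sum. ∎

### 4.2. Modelled knots

Given a hyperbolic action on $A$, write $P_v$, $\theta_u$ and $\Delta_u$ for the objects associated with $Y_v$ and $Y_u$. The functions $P_v$ commute and satisfy $\Delta_uP_v=P_v$. Locally they are generated by
$$(p_x,p_y),\qquad(p_x,yp_y)\qquad\text{or}\qquad(xp_x,yp_y).$$
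They therefore satisfy the conditions of Definition 2.1, except at the zero covectors over vertices, where $\Delta_u=0$. Hence every hypersurface transverse to $\Delta_u$ carries a system.

**Definition 4.2.** Let $C$ be a collar, let $u$ be transversal for it, and let $\delta$ be a cross-section. A Legendrian knot in a manifold with a system is *modelled on* $(C,u)$ if it has a neighbourhood isomorphic to a neighbourhood of the zero section in the hypersurface $T^*C|_\delta\subset(T^*C,\theta_u)$, the knot corresponding to the zero section.

By the Liouville flow, the choice of $\delta$ is irrelevant. Suppose that $Y_u$ is slow on $A$, and that the components of $K$ are modelled on the collars of $\partial_-A$ with the vector $u$. Then $F^\Sigma$ and $P$ agree where the handle is attached. Thus $M'$ carries a system, which is unchanged away from $K$.

**Lemma 4.3.** *In this situation, the conormals of a wall with label $a$ and collar $C$ are modelled on $(C,u-a)$. The fibre of $H_+$ over a vertex is modelled on a round collar.*

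*Proof.* Use the coordinates (2), with momenta $(\sigma,\tau)$. For $\tau\neq0$, put $\rho=y\tau$ and $r=-\log|\tau|$. Then $\tau\,\mathrm dy=\rho\,\mathrm dr+\mathrm d\rho$, and so
$$P_a=\rho,\qquad P_w=\varphi\sigma+\psi\rho,\qquad\theta_u=\sigma\,\mathrm ds+\rho\,\mathrm dr-\mathrm dP_{u-a}.$$
This is $(T^*C,\theta_{u-a})$, and each half of the conormal bundle becomes its zero section. Since $|p|$ grows exponentially along $\Delta_u$, the conormal is a cross-section of the flow on that zero section. The Liouville flow gives the required isomorphism.

At a vertex with generators $Y_a=x\partial_x$ and $Y_b=y\partial_y$, the rotation $(q,p)\mapsto(p,-q)$ turns the fibre into the zero section. It changes the signs of $P_a$ and $P_b$, and turns $\theta_u$ into $\theta_{u-a-b}$. The same argument applies. ∎

The next lemma shows that only the collar matters.

**Lemma 4.4.** *Let $K$ be modelled on $(C,u)$, and let $u'$ be transversal for $C$. The system can be modified in an arbitrarily small neighbourhood of $K$, without changing $\xi$, so that $K$ is modelled on $(C,u')$.*

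*Proof.* Let $\epsilon>0$. Take coordinates (1) with $Y_u=\partial_t$, and a long annulus $A\subset C$. Insert a pleat with $g'<1$ which has a zero of slope $1/(1+\epsilon)$. The field $g\partial_t$ is slow for the flat metric, and the corresponding wall has label $(1+\epsilon)u$. Attach this handle. By Lemmas 4.1 ii) and 4.3, the contact manifold is unchanged and, after a contact isotopy, $K$ is modelled on $(C,-\epsilon u)$.

Now fix a cross-section $\delta$ of $Y_{u'}$, and an annulus $A'\subset C$ around it bounded by cross-sections of $Y_u$. Insert a pleat along $\delta$, using the vector $a=-\epsilon u-u'$ and a fixed function $g$ with a zero of slope $1$. For small $\epsilon\geq0$ this is possible, and the new action $Y'$ depends smoothly on $\epsilon$. Hence $Y'_{-\epsilon u}$ is slow for small $\epsilon>0$. Attaching this second handle leaves $K$ modelled on $(C,-\epsilon u-a)=(C,u')$. ∎

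**Proposition 4.5.** *Let $K$ be modelled on a collar which bounds a disc. The following operations can be performed without changing the system outside a given neighbourhood of $K$.*

i) *Contact $(-1)$-surgery along $K$, with a system on the result.*

ii) *Given any collar $C'$ which bounds a disc, a modification of the system on $(M,\xi)$ after which $K$ is modelled on $C'$, up to an automorphism of $V$.*

iii) *Contact $(+1)$-surgery along $K$, with a system on the result.*

*Proof.* Let $D$ be the disc, and let $Y_c$ point inwards along $\partial D$. For small $\epsilon$, the field $Y_{\epsilon c}$ is slow, and by Lemma 4.4 one may assume that $K$ is modelled with the vector $\epsilon c$. Lemma 4.1 iii) gives i).

Next, iii) is proven for a round collar. By Lemma 4.4, one may assume that $Y_u=2(x\partial_x+y\partial_y)$. Then $\Delta_u=2q\partial_q-p\partial_p$ on $T^*\mathbb R^2$, and a neighbourhood of $K$ is the outgoing face $|q|=1$ of the Weinstein handle $\{|q|\le1,\ |p|\le\epsilon\}$. Replacing it by the incoming face $|p|=\epsilon$ is contact $(+1)$-surgery. The two faces minus their cores are identified by the Liouville flow, so the systems match.

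For ii), let $C'$ bound $D'$. Join two copies of $D'$ along a wall $\gamma'$ with collar $C'$, using (2). This gives a sphere with a hyperbolic action. Both $D$ and $D'$ contain vertices. Indeed, a field $Y_c$ transverse to the boundary must vanish somewhere, and for generic $c$ it vanishes only at vertices. After an automorphism of $V$, a vertex of $D$ and a vertex of the sphere have the same normal form. Remove both, and join the two punctured neighbourhoods along a wall $\gamma$ with round collar.

The result is a disc with the same boundary collar as $D$, containing the nested walls $\gamma$ and $\gamma'$. Use it to perform i). The outward conormals of $\gamma$ and $\gamma'$ are parallel push-offs of the dual knot. The first one is modelled on a round collar, so $(+1)$-surgery can be performed along it. By (F1), this restores $(M,\xi)$, and the conormal of $\gamma'$ becomes $K$. This proves ii).

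The general case of iii) follows by first making the collar round. ∎

## 5. A doubly stabilized unknot

The aim of this section is to obtain a modelled knot with non-zero rotation number.

### 5.1. Two Liouville discs

A *weighted diagram* is a finite family of chords in a disc, in general position, whose union is a tree, together with a real weight for each chord. The complementary regions are called *sectors*. It is required that, along the boundary of each sector, the weights of the successive chords are strictly monotone, and that the first and last have opposite signs. The *skeleton* is the union of the double points and the edges between them. The *boundary word* is the cyclic sequence of the weights of the ends of the chords.

A *realization* of the diagram consists of the following data on the open disc:

i) a hyperbolic action, generated by complete vector fields $Z$ and $X$, whose open orbits are the sectors and for which a chord of weight $k$ has label $Z-kX$;

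ii) a function $h$, vanishing exactly on the chords, with $Zh=h$ and $Xh=0$;

iii) the one-form $\vartheta$ given by $\vartheta(Z)=0$ and $\vartheta(X)=h$.

**Lemma 5.1.** *Every weighted diagram has a realization, unique up to isomorphism and the sign of $h$. The form $\mathrm d\vartheta$ is symplectic, with Liouville vector field $Z$, and the critical points of $h$ are non-degenerate saddles.*

*If the boundary word of one diagram is the $n$-th power of that of another then, for a suitable sign, there is an $n$-fold covering between the complements of their skeleta which preserves $Z$, $X$, $h$ and $\vartheta$.*

*Proof.* The construction is the gluing of fans from [27]. For each sector, the labels of its sides, together with $-Z$, generate a complete fan in the plane $\langle Z,X\rangle$. For each pair $a,b$ of consecutive generators, attach to this plane a closed quadrant by means of the chart
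$$t_1a+t_2b\longmapsto(y_1,y_2)=(e^{t_1},e^{t_2}).$$
This gives a polygon on which the plane acts by translations. Glue the polygons along their common sides by the identity, extending the coordinates $y_i$ across those sides by a change of sign. The result is a closed disc with a hyperbolic action on its interior.

Let $(\zeta,\chi)$ be the coordinates dual to $(Z,X)$, and set $h=\pm e^\zeta$, with opposite signs on adjacent sectors. Since $\zeta$ equals $1$ on the label of every chord, $h=\pm y_1y_2$ in the chart of each double point. There $\vartheta=h\,\mathrm d\chi$ is smooth, and $\mathrm d\vartheta=h\,\mathrm d\zeta\wedge\mathrm d\chi$ is a non-zero constant multiple of $\mathrm dy_1\wedge\mathrm dy_2$. These charts cover the open disc, and $\iota_Z\mathrm d\vartheta=\vartheta$.

In an arbitrary realization, linearizing the label of an edge gives a canonical equivariant reflection between the two adjacent sectors, which changes the sign of $h$. The four reflections around a double point compose to the identity. As the disc is simply connected, a base point with $|h|=1$ in one sector determines compatible base points in all of them. These identify the realization with the one constructed above.

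Finally, the complement of the skeleton consists of the sectors, glued cyclically along the unbounded edges. It depends only on the boundary word, which gives the covering. ∎

Consider the following two diagrams.

- $D_1$ consists of a chord of weight $1$, crossed successively by five short chords of weights $-2,\,2,\,-1,\,2,\,-2$.
- $D_3$ has two long chords, of weights $-1$ and $1$, which cross at the centre. Going outwards, each half of the first is crossed by four short chords of weights $-2,\,1,\,-2,\,2$. Each half of the second is crossed by four short chords of weights $2,\,-1,\,2,\,-2$.

Up to reversal and an overall sign, the weights along each sector are
$$(-2,-1,1,2),\qquad(-2,-1,1),\qquad(-2,-1,2)\qquad\text{or}\qquad(-1,2),$$
so both are weighted diagrams. Let $\varpi=(-2,1,-2,2,-1,2)$. The boundary word of $D_1$ is $\varpi^2$. Two consecutive arms of $D_3$ contribute
$$(-2,1,-2,2,-1,2,-2,1,-2)\,(2,-1,2,-2,1,-2,2,-1,2)=\varpi^3,$$
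so the boundary word of $D_3$ is $\varpi^6$.

Denote the realizations by $(D_i,\vartheta_i,h_i)$, and the complements of their skeleta by $C_i$. These are collars, and they bound discs. By Lemma 5.1, $C_3$ is a triple cover of $C_1$. Moreover, the cyclic word $\varpi^6$ is invariant under reversal, so $C_3$ has an automorphism which reverses its circle direction.

### 5.2. The unknot

**Proposition 5.2.** *The standard $\mathbb S^3$ carries a system with a Legendrian unknot which is modelled on $C_3$ and has $\mathrm{tb}=-3$ and $\mathrm{rot}=\pm2$.*

*Proof.* Choose an odd function $g\colon\mathbb R\to\mathbb R$ with $g'<1$ and $g(t)=1$ for $t\geq T-1$. Let its non-negative zeros be $0,1,\dots,5$, with slopes
$$-1,\quad\tfrac13,\quad-1,\quad\tfrac12,\quad-1,\quad\tfrac13 .$$
On $T^*\mathbb R$, put $h=g\tau$ and $\vartheta=\tau\,\mathrm dt-\mathrm dh$. Let $X$ be the cotangent lift of $g\partial_t$, and let $Z=\tau\partial_\tau+X$. The zero section has label $Z-X$, and the fibre over a zero of slope $\kappa$ has label $Z-(1-1/\kappa)X$. Hence both $T^*(0,\infty)$ and $T^*(-\infty,0)$ realize $D_1$.

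On $A=\mathbb S^1\times[-T,T]$, consider the hyperbolic action
$$Y_u=g\partial_t,\qquad Y_w=-\sin2s\,\partial_s+\cos2s\;g\partial_t.$$
The field $Y_u$ is slow, with $\partial_-A=\emptyset$, and
$$\theta_u=\sigma\,\mathrm ds+\vartheta,\qquad P_u=h,\qquad P_w=-\sigma\sin2s+h\cos2s. \tag{4}$$
Let $B$ be the boundary of the box $|\sigma|\leq1$, $|\tau|\le1$, $|t|\le T$, with rounded edges. Then $N=\mathbb S^1\times B$ is transverse to the Liouville field and carries a system.

The knot $K_0=\{\sigma=\tau=0,\ t=T\}$ is modelled on a round collar by definition. So is $U=\{s=t=0\}\cap N$, by Lemma 4.3. Using Proposition 4.5 ii), modify the system near $U$ so that $U$ is modelled on $C_1$.

The skeleton of $T^*(0,\infty)$ is the segment $\{\tau=0,\ 1\le t\le5\}$. Let $E_+$ be a small disc around this segment in the face $\sigma=1$ of $B$. Similarly, let $E_-$ be a small disc around the skeleton of $T^*(-\infty,0)$ in the face $\sigma=-1$. Take the connected triple cover of the annulus $B\setminus(E_+\cup E_-)$. By Lemma 5.1, its two boundary circles can be capped with neighbourhoods of the skeleton of $D_3$, in such a way that $\vartheta$ and $h$ extend as $\vartheta_3$ and $h_3$. Let $\tilde B$ be the resulting sphere.

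On $\tilde N=\mathbb S^1\times\tilde B$, pull back the system over the annulus. Over the caps, use the formulas (4) with $\vartheta_3$, $h_3$ and $\sigma=\pm1$. For $\sigma\neq0$, the form
$$\mathrm dP_w-\cos2s\,\mathrm dh_3=-\sin2s\,\mathrm d\sigma-2(\sigma\cos2s+h_3\sin2s)\,\mathrm ds$$
never vanishes. Hence the singular points over the caps are those of $h_3$, which are saddles. Thus $\tilde N$ carries a system.

The contact structure of $\tilde N$ is invariant under $\partial_s$, and its dividing set on $\tilde B$ is the preimage of $\{\sigma=0\}$. This circle separates $E_+$ from $E_-$, so its preimage is connected. By Lutz's classification of invariant contact structures by their dividing sets [23], $\tilde N$ is the standard $\mathbb S^1\times\mathbb S^2$.

The curve $U$ also separates $E_+$ from $E_-$. Its preimage $\tilde U$ is therefore a knot, modelled on the triple cover $C_3$ of $C_1$. It bounds the convex disc in $\{s=0\}$ which lies over $t\le0$. This disc consists of three positive discs and one negative disc, and its boundary meets the dividing set six times. For a convex surface with dividing set $\Gamma$, one has $\mathrm{tb}=-\frac12\#(\Gamma\cap\tilde U)$ and $\mathrm{rot}=\chi_+-\chi_-$ [17]. Hence $\mathrm{tb}=-3$ and $\mathrm{rot}=\pm2$.

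Finally, perform Legendrian surgery along one lift of $K_0$, by Proposition 4.5 i). This lift is of the form $\mathbb S^1\times\{\text{point}\}$, and it misses the disc. The result is a Stein fillable $\mathbb S^3$, hence the standard one. ∎

**Proposition 5.3.** *Let $K\subset M$ be modelled on a collar which bounds a disc. For either sign, the Legendrian surgery along $S_\pm^2(K)$ carries a system, unchanged outside a neighbourhood of $K$.*

*Proof.* By Proposition 4.5 ii), and after applying an automorphism of $V$ to the system of Proposition 5.2, both $K$ and $\tilde U$ are modelled on $C_3$. Let $A$ be the annulus $|y|\le1$ around a wall (2) with collar $C_3$. For small $\epsilon$, the field $Y_{-\epsilon a}$ is slow and points inwards along both boundary circles. By Lemma 4.4, this handle can be attached to $M\sqcup\mathbb S^3$ along $K\sqcup\tilde U$.

By Lemma 4.1 iv) and (F4), the result is the Legendrian surgery along $S_+^2(K)$ or $S_-^2(K)$. Composing the attaching map at $\tilde U$ with the automorphism which reverses $C_3$ gives the other sign. ∎

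## 6. Surgery presentations

This section is purely topological. Taking $X=0$ on a smaller open disc in Lemma 4.1 i), one regards the unit cotangent bundle $ST^*\mathbb R^2$ as an open subset of the standard $\mathbb S^3$.

**Proposition 6.1.** *Let $(M,\xi)$ be closed and connected. There is a link $\mathbb L\cup K\subset ST^*\mathbb R^2\subset\mathbb S^3$, formed by conormals of Jordan curves in general position, such that $(M,\xi)$ is obtained by contact $(\pm1)$-surgeries along $\mathbb L$ and Legendrian surgery along $S_+^2(K)$ or $S_-^2(K)$. The stabilizations are taken in a small neighbourhood of $K$.*

The proposition is the combination of the next three lemmas. Given a trivialization of $\xi$, every oriented Legendrian knot has a rotation number with respect to it.

**Lemma 6.2.** *There are a contact manifold $(M',\xi')$, a trivialization of $\xi'$ and a Legendrian knot $K$ with $\mathrm{rot}(K)=0$, such that $(M,\xi)$ is the Legendrian surgery along $S_+^2(K)$ or $S_-^2(K)$.*

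*Proof.* Let $L_0\subset M$ be an oriented Legendrian knot, with meridian $\mu$ and contact longitude $m$. Its stabilization $L=S_-(L_0)$ has contact longitude $\lambda=m-\mu$. Let $M'$ be the contact $(+1)$-surgery along $L$. The dual knot $L^*$ has meridian $m$, and $M$ is the Legendrian surgery along $L^*$.

The region between standard neighbourhoods of $L$ and $L_0$ is a basic slice with slopes $\lambda$ and $m$. It splits, at the slopes $\lambda+m$ and $\lambda+2m$, into basic slices of one sign [15]. The union of the first two with the neighbourhood of $L^*$ is therefore a standard neighbourhood of a Legendrian knot $K$, with $L^*=S^2_\pm(K)$. The sign does not depend on $L_0$.

Let $E$ be the common exterior of $L$ and $L^*$. The tangent directions of these two knots induce homotopic sections $\mathsf t$ of $\xi|_{\partial E}$. Let $\mathsf t'$ be the section induced by the tangent direction of $K$. Both sections extend over the neighbourhood of $L^*$, and they differ by two turns along $L^*$. Thus the obstruction to extending $\mathsf t'$ over $E$ is
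$$o=\mathrm{PD}\,e(\xi|_E,\mathsf t)+2\varepsilon[m]\in H_1(E),$$
with a universal sign $\varepsilon$. It suffices to choose $L_0$ so that $o=0$.

The image of $o$ in $H_1(M)$ is $\mathrm{PD}\,e(\xi)+2\varepsilon[L_0]$. The Euler class is divisible by two, since $M$ is parallelizable. Hence $L_0$ can be chosen so that this image vanishes, and then $o$ is a multiple of $\mu$.

The connected sum of $L_0$ with a knot $J$ in a Darboux ball changes $o$ by
$$\big(\pm\mathrm{rot}(J)+2\varepsilon(\mathrm{tb}(J)+1)\big)\mu.$$
One of the two once-stabilized unknots gives $-\varepsilon\mu$. The right-handed trefoil with $\mathrm{tb}=1$ and $\mathrm{rot}=0$ gives $4\varepsilon\mu$. Sums of these changes realize every multiple of $\mu$, so $o=0$ can be achieved. ∎

**Lemma 6.3.** *Let $(M',\xi')$ be closed and connected, with a trivialization of $\xi'$ and a Legendrian knot $K$ with $\mathrm{rot}(K)=0$. Then the pair $(M',K)$ is obtained from a link $\mathbb L\cup K$ in the standard $\mathbb S^3$, all of whose components have rotation number zero, by contact $(\pm1)$-surgeries along $\mathbb L$.*

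*Proof.* Call a contact $(\pm1)$-surgery *neutral* if the knot has rotation number zero. The trivialization then extends over the new solid torus, and the inverse surgery is also neutral. It is enough to join $M'$ to the standard sphere by neutral surgeries. Indeed, by general position, $K$ and the successive surgery knots can be kept outside the previous surgery tori, where the trivializations agree.

By (F3), connected sum with $\mathbb S^3_1$ is a pair of neutral surgeries. Thus $\mathbb S^3_k$ is joined to $\mathbb S^3_{k+1}$, and the standard sphere is joined to $\mathbb S^3_1$. It remains to join $M'$ to some overtwisted sphere.

The trivialization defines a spin structure on $M'$. Every closed spin three-manifold bounds a spin four-manifold made of one 0-handle and 2-handles [18]. Hence there is a framed link in $M'$ whose surgery is $\mathbb S^3$, such that the spin structure extends over the trace. Make this link Legendrian, and stabilize it so that all rotation numbers vanish.

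The spin structure also extends over the trace of the Legendrian surgery, since the relative first Chern class is given by the rotation numbers. So on each component the two framings differ by an even integer. The operation $S_+S_-$ lowers the contact framing by two. Connected sum with the oppositely oriented boundaries of two overtwisted discs raises it by two. Neither operation changes the rotation number, and the discs are provided by extra summands $\mathbb S^3_1$. The required surgery can thus be made neutral. One more summand makes the resulting sphere overtwisted. ∎

**Lemma 6.4.** *In Lemma 6.3, the link $\mathbb L\cup K$ can be chosen to consist of conormals of Jordan curves in general position.*

*Proof.* Move the link into a Darboux ball in $ST^*\mathbb R^2$, and make its front in $\mathbb R^2$ generic. The contact planes have a frame formed by a horizontal vector and a vertical one, tangent to the fibre. Cusps are the points where a component is vertical, and the rotation number is half their signed count.

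The following move will be used. Let $L$ be any component, possibly $K$. Let $\beta$ be a Legendrian arc, otherwise disjoint from the link, whose ends are attached to opposite sides of $L$ in the contact planes. The ribbon of $L\cup\beta$ is a once-punctured torus. Let $J$ and $J'$ be the other two cycles of this graph, with rounded corners. By (F2), $L$ may be replaced by $J'$, provided that two push-offs of $J$, with opposite coefficients, are added to $\mathbb L$.

*Removing cusps.* If $L$ has cusps, two consecutive ones have opposite signs. Let $L_1$ be the cusp-free arc between them. Complete the front of $L_1$ to an immersed closed curve by adding a generic arc, and let $\beta$ be the lift of this arc. At the two cusps, $L$ points in the same vertical direction, whereas $\beta$ leaves $L$ in opposite horizontal directions. Hence the move applies.

The cycle $J=L_1\cup\beta$ has no cusps. Both branches of each cusp continue into $\beta$ without turning back, so $J'$ has exactly the remaining cusps of $L$. The rotation numbers are still zero.

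*Removing double points.* Suppose that the front of $L$ is immersed and has a double point. Let $\beta$ be the shorter arc of the fibre joining the two points of $L$ above it. The horizontal component of the velocity of $L$ has constant sign, and $\beta$ leaves these two points in opposite vertical directions. Hence the move applies again. The fronts of $J$ and $J'$ are the two loops of the oriented smoothing of the double point. They are immersed, and each has fewer double points than the front of $L$.

Each move replaces one component by three, all of which have a smaller pair (number of cusps, number of double points) in the lexicographic order. The process therefore ends, and the final fronts are Jordan curves. ∎

## 7. Proof of the main theorem

*Proof of Theorem 1.1.* One may assume that $M$ is connected. Take the Jordan curves of Proposition 6.1. By Lemma 3.3, they may be assumed to be walls of a hyperbolic action on a large disc, on which $Y_{(\epsilon,\epsilon)}$ is slow and points outwards. The corresponding handle gives a system on the standard $\mathbb S^3$. This field is tangent to the walls, so, as in the proof of Lemma 4.1, the appropriate conormals form the link $\mathbb L\cup K$.

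By Lemma 4.3, each component is modelled on the collar of its wall. This collar bounds a disc, because the wall does. Apply Proposition 4.5 to the components of $\mathbb L$, and Proposition 5.3 to $K$, in disjoint neighbourhoods. The result is a system on $(M,\xi)$.

It remains to check analyticity. An equivariant germ of diffeomorphism of one of the three normal forms of Definition 3.1 is, respectively, a translation, a map $(x,y)\mapsto(x+k_1,k_2y)$, or a linear map. Hence the normal forms define an analytic atlas on any surface with a hyperbolic action, and all equivariant diffeomorphisms are analytic. The form $\theta_u$ and the functions $P_v$ are then analytic. The same holds for the data (4), with $D_1$ or $D_3$ in the charts of Lemma 5.1.

A smooth hypersurface transverse to an analytic Liouville field receives an analytic structure from the local orbit spaces of that field. In this structure, its contact distribution and its system are analytic. The manifold $M$ has been assembled from such hypersurfaces. The gluing maps are compositions of:

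i) projections along Liouville fields;

ii) cotangent lifts of equivariant maps;

iii) the coordinate changes of Lemma 4.3;

iv) the identifications and coverings of Lemma 5.1.

All of them are analytic in normal form coordinates, so the analytic structures match. ∎

**Remark 7.1.** These systems are dissipative. Over the cap $\sigma=1$ in Proposition 5.2, the contact form is $\mathrm ds+\vartheta_3$ and the Reeb field is $\partial_s$. A point with $s=0$ and $\mathrm dh_3=0$ is a zero of every $X_v$, and there $\partial_sf_w=-2$ and $\partial_sf_u=0$. Consequently, for all $v$ outside one line, $X_v$ has an equilibrium with non-zero divergence and preserves no volume form.

## 8. Comparison with earlier work

- Geiges, Hedicke and Sağlam [13] proved that a closed oriented three-manifold has a Bott-integrable Reeb flow if and only if it is a graph manifold. In [14], they showed that an overtwisted structure admits such a flow if and only if its Euler class is dual to a graph link. If some $f_v$ in a system has no zeros, then $X_v$ is a Reeb field with Bott integral $f_w/f_v$. Hence, on any manifold which is not a graph manifold, every Hamiltonian of the system must have zeros.

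- Kozlov [20] showed that analytic geodesic flows on closed surfaces of genus at least two are not analytically integrable. By Theorem 1.1, analyticity gives no obstruction for dissipative contact systems.

- Lerman [21] classified compact contact toric manifolds. Khesin and Tabachnikov [19], Colombo, de León, Lainz and López-Gordón [4], and Jovanović [16] studied the structure of given integrable contact systems. These works do not address existence on an arbitrary contact manifold.

- Hyperbolic actions, their fans and the reflection principle are due to Zung and Minh [27]. Symplectic handles with non-trivial topology appear in the work of Avdek [1]. Handles attached along conormals of curves are used by Shende, Treumann and Williams [24], and are closely related to the arboreal skeleta of Starkston [25]. Proposition 6.1 is a variant of the surgery presentation theorem of Ding and Geiges [5], adapted to the operations which preserve integrability.

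## 9. Conclusions and further work

In dimension three, complete integrability with non-degenerate singularities imposes no condition on a closed contact manifold when dissipation is allowed. Several questions follow from this.

- Does Theorem 1.1 hold in higher dimensions? Cotangent handles can be defined there, but Sections 5 and 6 are specific to dimension three.
- Does it hold for contact structures which are not co-orientable?
- By Theorem 1.1, the least number of common equilibria of a hyperbolic system is a finite invariant of every closed contact three-manifold. It would be interesting to compare it with the Heegaard genus and the hyperbolic volume.
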